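\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title[A Contraction Proof for Equations with Spatial Noise]
{A Contraction Proof of Solvability for Equations with Purely Spatial Noise}
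\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H15; Secondary 35R60, 60H40}
\keywords{Neumann Series, Skorokhod Integral, Weighted Spaces, Wick Product,
Wiener Chaos}

\begin{abstract}
We give a short proof of the theorem of Lototsky and Rozovskii on bilinear
parabolic and elliptic equations with space-only Gaussian noise. One application
of the Cauchy--Schwarz inequality shows that, once the deterministic part is
inverted, the stochastic term is a strict contraction of their weighted Wiener
chaos space. Existence, uniqueness, the explicit weights, and the representation
formulas then come from a geometric series. The same argument handles random
input with no loss in the weights and gives a rate of convergence to the
stationary solution.
\end{abstract}
\maketitle

\section{Introduction}

A linear system in a random environment that does not change with time leads to
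the evolution equation
\begin{equation}\label{I1}
\dot u(t)=\bA u(t)+f(t)+\sum_{k\ge1}\bM_ku(t)\diamond\xi_k,\qquad u(0)=u_0,
\end{equation}
and to its stationary counterpart
\begin{equation}\label{I2}
\bA u+\sum_{k\ge1}\bM_ku\diamond\xi_k=f.
\end{equation}
Here $\bA$ and $\bM_k$ are linear operators, the independent standard Gaussian
variables $\xi_k$ are the coordinates of a spatial white noise $\dot W$, and
$\diamond$ is the Wick product. Two models to keep in mind are:

1. Diffusion in a white noise potential, $\dot u=\Delta u+u\diamond\dot W$.

2. Steady flow in a random medium,
$\nabla\cdot\big((a+\dot W)\diamond\nabla u\big)=f$, where $\bM_k$ has the same
order as $\bA$.

Solutions need not have finite variance. One looks for them as formal series
$u=\sum_\alpha u_\alpha\xi_\alpha$ in the Cameron--Martin basis, with
$\sum_\alpha r_\alpha^2\|u_\alpha\|^2<\infty$ for suitable weights $r_\alpha$.
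The main theorem of Lototsky and Rozovskii \cite{LR} assumes only that the
deterministic problem is well posed and that each $\bM_k$ is bounded between the
same spaces as $\bA$. It has two parts.\footnote{We refer to the arXiv version of
\cite{LR}; Theorem 3.10 means Theorem 10 of Section 3, and so on.}

\textbf{(I)} \textit{For input in any weighted space, \eqref{I1} and \eqref{I2}
are uniquely solvable in some weighted space} \cite[Theorems 3.10 and 4.3]{LR}.

\textbf{(II)} \textit{For non-random input, the solution has explicit
representations by sums over permutations and by iterated Skorokhod integrals,
and one can take}
\begin{equation}\label{I3}
r_\alpha=\frac{q^\alpha}{\sqrt{|\alpha|!}}\qquad\text{whenever}\qquad
\theta^2:=\sum_{k\ge1}q_k^2C_k^2<1
\end{equation}
\cite[Theorems 3.11 and 4.5]{LR}. The number $C_k$ bounds the operator $\bB_k$
obtained by composing $\bM_k$ with the deterministic solution operator.

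The proofs in \cite{LR} work with one coefficient at a time. For (I), the
coefficients are found by induction, and the weights are then fitted to the
solution using a summability theorem for multi-indices. For (II), another
induction gives a formula for $u_\alpha$; its $|\alpha|!$ terms are estimated,
the estimates are added by the multinomial theorem, and a further computation
identifies the iterated integrals. This is done once for each equation. The
sequel \cite{LR2} uses the same coefficient estimates. It reaches random input by
solving for each chaos mode of the input separately and adding the results, and
the weights change in the process. Extensions and numerical methods can be found
in \cite{LPSZ,LRS,LRW,WRK}.

Our aim is to obtain (I) and (II), for both equations, from a single inequality.
Each equation can be written as
\[
u=g+\delta_{\bB}u,\qquad \delta_{\bB}u=\sum_{k\ge1}\bB_ku\diamond\xi_k,
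\]
and \emph{the number $\theta$ in \eqref{I3} is a bound for the operator norm of
$\delta_{\bB}$}. Hence $u=\sum_n\delta_{\bB}^ng$. No formula for $u_\alpha$
enters the estimate, and the multinomial theorem, factorial inequalities, and
summability over multi-indices are not needed. The representations in (II) are
the terms of this series written out. The result is also stronger: the weights
\eqref{I3} serve for random input too, and the weights in (I) become explicit and
independent of the solution.

The ingredients have a history. For the weights \eqref{I3}, our inequality is a
form of the classical bound of creation operators by the square root of the number
operator. Equivalently, it expresses the fact that the shift on the Drury--Arveson
space is a row contraction \cite{Arv,Dr,HS}. Alpay and Levanony \cite{AL} realized
that space inside white noise analysis, recorded the row contraction identity, and
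used Wick--Neumann series in the Kondratiev space. The idea of treating a Wick
equation as a deterministic problem in one Hilbert space of chaos expansions goes
back to V{\aa}ge \cite{Va}. His spaces are of Kondratiev type, with $\alpha!$ in
place of $|\alpha|!$, and after this replacement (II) is false
(Example \ref{ex:sharp}). What we add is the observation that the row contraction
bound proves the theorem of \cite{LR} with its exact condition on $q_k$, together
with a class of weights that makes (I) part of the same statement. The bound is
proved below, and no result of the papers just named is used.

Section \ref{sec2} contains the inequality and solves the equation
$u=g+\delta_{\bB}u$. Statements (I) and (II) are deduced in Section \ref{sec3} for
\eqref{I1} and in Section \ref{sec4} for \eqref{I2}. Section \ref{sec4} also
treats the limit $t\to+\infty$, and Section \ref{sec5} applies the results to
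second-order SPDEs.

\section{Weighted Wiener Chaos and the Skorokhod Integral}\label{sec2}

Let $\dot W$ be Gaussian white noise over a real separable Hilbert space $\cU$,
and let $\bF$ be the probability space it generates. Fix an orthonormal basis
$\{\mathfrak u_k\}$ of $\cU$ and put $\xi_k=\dot W(\mathfrak u_k)$. Let $\cJ$ be
the set of finitely supported sequences $\alpha=(\alpha_1,\alpha_2,\ldots)$ of
non-negative integers, with zero element $(0)$ and unit vectors $\eps_k$. We write
$|\alpha|=\sum_k\alpha_k$, $\alpha!=\prod_k\alpha_k!$, and
$q^\alpha=\prod_kq_k^{\alpha_k}$. If $|\alpha|=n$, then
$\alpha=\eps_{k_1}+\cdots+\eps_{k_n}$ for a unique list $k_1\le\cdots\le k_n$,
the \emph{characteristic set} of $\alpha$.

With $\He_n$ the monic Hermite polynomials for the standard Gaussian law, set
$\He_\alpha=\prod_k\He_{\alpha_k}(\xi_k)$. The variables
$\xi_\alpha=\He_\alpha/\sqrt{\alpha!}$ form an orthonormal basis of $L_2(\bF)$
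\cite{CM}. The Wick product is defined by
$\He_\alpha\diamond\He_\beta=\He_{\alpha+\beta}$, so that
$\xi_\alpha\diamond\xi_k=\sqrt{\alpha_k+1}\,\xi_{\alpha+\eps_k}$.

Let $X$ be a separable Hilbert space and $\cR=(r_\alpha)$ a family of positive
weights. The Hilbert space $\cR L_2(\bF;X)$ consists of the formal series
$v=\sum_\alpha v_\alpha\xi_\alpha$, $v_\alpha\in X$, with
\[
\|v\|_{\cR,X}^2:=\sum_{\alpha\in\cJ}r_\alpha^2\|v_\alpha\|_X^2<\infty.
\]
The map $v\mapsto\cR v=\sum_\alpha r_\alpha v_\alpha\xi_\alpha$ is an isometry
onto $L_2(\bF;X)$. Bounded deterministic operators act on each coefficient and
keep their norms. For $\varphi\in\cR^{-1}L_2(\bF)$, the scalar space with weights
$1/r_\alpha$, the pairing $\pair{v}{\varphi}=\sum_\alpha v_\alpha\varphi_\alpha$
is a bounded linear map from $\cR L_2(\bF;X)$ to $X$.

For a sequence $\bB=(\bB_k)$ of bounded linear operators from $X$ to a Hilbert
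space $Y$, the \emph{Skorokhod integral} of $\bB v$ is the formal series
$\delta_{\bB}v=\delta(\bB v)=\sum_k\bB_kv\diamond\xi_k$. Its coefficients are the
finite sums
\begin{equation}\label{eq:delta}
(\delta_{\bB}v)_\alpha=\sum_{k:\,\alpha_k>0}\sqrt{\alpha_k}\;
\bB_kv_{\alpha-\eps_k}.
\end{equation}

\begin{definition}
Let $q=(q_k)$ be a sequence of positive numbers. The weights $\cR$ are
\textbf{$q$-admissible} if
\begin{equation}\label{eq:adm}
\sqrt{|\alpha|}\;r_\alpha\le q_k\,r_{\alpha-\eps_k}
\qquad\text{whenever }\alpha_k>0.
\end{equation}
\end{definition}

Equality holds in \eqref{eq:adm} for the weights
\begin{equation}\label{eq:std}
r_\alpha=\frac{q^\alpha}{\sqrt{|\alpha|!}}.
\end{equation}
Moreover, arbitrary weights $\bar\cR=(\bar r_\alpha)$ have the $q$-admissible
minorant
\begin{equation}\label{eq:min}
r_\alpha=\min_{\beta\le\alpha}\ \bar r_\beta\,q^{\alpha-\beta}
\sqrt{\frac{|\beta|!}{|\alpha|!}},
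\end{equation}
where $\beta\le\alpha$ is understood componentwise. Indeed, the choice
$\beta=\alpha$ gives $r_\alpha\le\bar r_\alpha$, and restricting the minimum to
$\beta\le\alpha-\eps_k$ gives \eqref{eq:adm}.

\begin{lemma}\label{lm:key}
If $\cR$ is $q$-admissible, $v\in\cR L_2(\bF;X)$, and
$\sum_kq_k^2\|\bB_k\|^2<\infty$, then
\[
\|\delta_{\bB}v\|_{\cR,Y}^2\le
\Big(\sum_{k\ge1}q_k^2\|\bB_k\|^2\Big)\,\|v\|_{\cR,X}^2.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and then \eqref{eq:adm},
\begin{equation}\label{eq:key}
\begin{split}
r_\alpha^2\Big(\sum_{k:\,\alpha_k>0}\sqrt{\alpha_k}\,
\|\bB_kv_{\alpha-\eps_k}\|_Y\Big)^2
&\le|\alpha|\,r_\alpha^2\sum_{k:\,\alpha_k>0}\|\bB_kv_{\alpha-\eps_k}\|_Y^2\\
&\le\sum_{k:\,\alpha_k>0}q_k^2\|\bB_k\|^2\,
r_{\alpha-\eps_k}^2\|v_{\alpha-\eps_k}\|_X^2.
\end{split}
\end{equation}
Now sum over $\alpha$. For each fixed $k$, the index $\alpha-\eps_k$ runs through
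$\cJ$ exactly once.
\end{proof}

\begin{remark}\label{rm:dual}
In \cite{LR}, $\delta$ is introduced as the adjoint of the Malliavin derivative
$\bD\varphi=\sum_k(\bD_k\varphi)\mathfrak u_k$, where
$\bD_k=\partial/\partial\xi_k$. That is,
\[
\pair{\delta(\bB v)}{\varphi}=\sum_{k\ge1}\pair{\bB_kv}{\bD_k\varphi}
\]
for every \emph{test variable}, meaning $\varphi\in\cR^{-1}L_2(\bF)$ with
$\bD\varphi\in\cR^{-1}L_2(\bF;\cU)$. The two definitions agree. Since
$\He_n'=n\He_{n-1}$, we have
$\bD_k\xi_\alpha=\sqrt{\alpha_k}\,\xi_{\alpha-\eps_k}$ (zero if $\alpha_k=0$), so
the case $\varphi=\xi_\alpha$ is \eqref{eq:delta}. For general $\varphi$, both
sides are rearrangements of
$\sum_{\alpha,k}\sqrt{\alpha_k}\,\varphi_\alpha\bB_kv_{\alpha-\eps_k}$. Under the
hypotheses of the lemma, this series converges absolutely by \eqref{eq:key}.
\end{remark}

\begin{theorem}\label{th:abs}
Let $\bB_k:X\to X$ satisfy $\|\bB_k\|\le C_k$, let
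$\theta=(\sum_kq_k^2C_k^2)^{1/2}<1$, and let $\cR$ be $q$-admissible.
\begin{enumerate}
\item For $g\in\cR L_2(\bF;X)$, exactly one formal series $u$ satisfies
$u=g+\delta_{\bB}u$, and
\[
u=\sum_{n\ge0}\delta_{\bB}^ng,\qquad
\|u\|_{\cR,X}\le\frac{\|g\|_{\cR,X}}{1-\theta}.
\]
\item Let $g\in X$ be non-random and put $\overline{\bB}=(q_k\bB_k)$. If $\alpha$
has characteristic set $k_1,\ldots,k_n$ and $\mathcal P_n$ is the group of
permutations of $\{1,\ldots,n\}$, then
\begin{equation}\label{eq:coef}
u_\alpha=\frac1{\sqrt{\alpha!}}\sum_{\sigma\in\mathcal P_n}
\bB_{k_{\sigma(n)}}\cdots\bB_{k_{\sigma(1)}}g.
\end{equation}
For the weights \eqref{eq:std}, the following equalities hold in $L_2(\bF;X)$:
\begin{equation}\label{eq:iter}
\sum_{|\alpha|=n}q^\alpha u_\alpha\xi_\alpha=\delta_{\overline{\bB}}^ng,
\qquad
\cR u=\sum_{n\ge0}\frac1{\sqrt{n!}}\,\delta_{\overline{\bB}}^ng.
\end{equation}
\end{enumerate}
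\end{theorem}

\begin{proof}
(1) By Lemma \ref{lm:key}, $\delta_{\bB}$ has norm at most $\theta<1$ on
$\cR L_2(\bF;X)$. The geometric series therefore converges, solves the equation,
and obeys the bound. The difference $w$ of two formal solutions equals
$\delta_{\bB}^nw$, which has no terms with $|\alpha|<n$. As $n$ is arbitrary,
$w=0$.

(2) By the definition of the Wick product,
\[
\delta_{\bB}^ng=\sum_{j_1,\ldots,j_n}\bB_{j_n}\cdots\bB_{j_1}g\;
\He_{\eps_{j_1}+\cdots+\eps_{j_n}},
\]
so this is the part of $u$ with $|\alpha|=n$. The lists $(j_1,\ldots,j_n)$ that
contribute to $\He_\alpha=\sqrt{\alpha!}\,\xi_\alpha$ are the rearrangements of
$(k_1,\ldots,k_n)$, and each is produced by $\alpha!$ permutations. This is
\eqref{eq:coef}. Replacing $\bB$ with $\overline{\bB}$ multiplies the coefficient
of $\xi_\alpha$ by $q^\alpha$, which gives the first equality in \eqref{eq:iter}.
Thus $\cR\delta_{\bB}^ng=\delta_{\overline{\bB}}^ng/\sqrt{n!}$, and the second
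equality follows on applying the isometry $\cR$ to the series in (1).
\end{proof}

In case (2) the terms $\delta_{\bB}^ng$ are orthogonal, so for the weights
\eqref{eq:std} the bound improves to
$\|u\|_{\cR,X}^2\le\|g\|_X^2/(1-\theta^2)$.

\begin{example}\label{ex:sharp}
Take $X=\mathbb R$, $\bB_k=C_k$, and $g=1$. Then
$u_\alpha=|\alpha|!\,C^\alpha/\sqrt{\alpha!}$, and the squared norm of $u$ for the
weights \eqref{eq:std} equals $\sum_n\theta^{2n}$. So the condition $\theta<1$
cannot be relaxed in Theorem \ref{th:abs}. Nor can $|\alpha|!$ be replaced with
$\alpha!$. If $q_1C_1=q_2C_2=1/2$ and $C_k=0$ for $k>2$, then $\theta^2=1/2$, while
$\sum_\alpha q^{2\alpha}u_\alpha^2/\alpha!=\sum_n\binom{2n}{n}4^{-n}=\infty$.
\end{example}

\section{Evolution Equations}\label{sec3}

\subsection{The setting}

Let $V\hookrightarrow H\hookrightarrow V'$ be a normal triple of Hilbert spaces:
the embeddings are dense and continuous, and the duality
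$\langle\cdot,\cdot\rangle$ between $V'$ and $V$ extends the inner product of $H$.
For fixed $T>0$, write $\cV$, $\cH$, $\cV'$ for the $L_2$ spaces on $(0,T)$ with
values in $V$, $H$, $V'$. Let $\bA$ and $\bM_k$, $k\ge1$, be bounded linear
operators from $V$ to $V'$. No summability of the norms $\|\bM_k\|$ is required.
The integral form of \eqref{I1} is
\begin{equation}\label{eq:evol}
u(t)=u_0+\int_0^t\big(\bA u(s)+f(s)+\delta_{\bM}u(s)\big)\,ds.
\end{equation}
We use the notion of solution and the hypothesis of \cite{LR}.

\begin{definition}\label{def:evol}
An element $u$ of $\cR L_2(\bF;\cV)$ is a \textbf{solution} of \eqref{eq:evol} if,
for every test variable $\varphi$,
\[
\pair{u(t)}{\varphi}=\pair{u_0}{\varphi}
+\int_0^t\pair{\bA u(s)+f(s)+\delta_{\bM}u(s)}{\varphi}\,ds
\quad\text{in }\cV'.
\]
\end{definition}

(A): \textit{For all $U_0\in H$ and $F\in\cV'$, the equation
$U(t)=U_0+\int_0^t(\bA U+F)\,ds$ has a unique solution $U=\bS(U_0,F)$ in $\cV$,
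and $\|U\|_{\cV}\le C_A(\|U_0\|_H+\|F\|_{\cV'})$.}

By the theorem of Lions \cite[Chapter 3]{LM}, (A) holds if
$\langle\bA v,v\rangle+\kappa\|v\|_V^2\le C\|v\|_H^2$ on $V$ for some $\kappa>0$
and $C\in\mathbb R$. As in \cite{LR}, we write
\[
\bS(U_0,F)(t)=\Phi_tU_0+\int_0^t\Phi_{t-s}F(s)\,ds,
\]
where $\Phi$ is the semigroup generated by $\bA$. Multiple integrals involving
$\Phi$ are iterations of this operation. Define bounded operators on $\cV$ by
\begin{equation}\label{eq:Bk}
(\bB_kv)(t)=\bS(0,\bM_kv)(t)=\int_0^t\Phi_{t-s}\bM_kv(s)\,ds,
\end{equation}
and let $C_k$ be any numbers with $\|\bB_k\|\le C_k$.

\subsection{Existence, uniqueness, and representation}

Sequences $q$ with $\sum_kq_k^2C_k^2<1$ always exist; one example is
$q_k=2^{-k}/(1+C_k)$. Parts (2) and (3) of the next theorem therefore contain
Theorems 3.10 and 3.11 of \cite{LR}.

\begin{theorem}\label{th:evol}
Suppose that \textup{(A)} holds and $\theta=(\sum_kq_k^2C_k^2)^{1/2}<1$.
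\begin{enumerate}
\item If $\cR$ is $q$-admissible, $u_0\in\cR L_2(\bF;H)$, and
$f\in\cR L_2(\bF;\cV')$, then \eqref{eq:evol} has a unique solution
$u\in\cR L_2(\bF;\cV)$, and
\begin{equation}\label{eq:est}
\|u\|_{\cR,\cV}\le\frac{C_A}{1-\theta}
\big(\|u_0\|_{\cR,H}+\|f\|_{\cR,\cV'}\big).
\end{equation}
\item If $u_0\in\bar\cR L_2(\bF;H)$ and $f\in\bar\cR L_2(\bF;\cV')$ for arbitrary
weights $\bar\cR$, then \textup{(1)} applies with the weights \eqref{eq:min}.
\item If $u_0\in H$ and $f\in\cV'$ are non-random, then \textup{(1)} applies with
$r_\alpha=q^\alpha/\sqrt{|\alpha|!}$. In this case $u_{(0)}=\bS(u_0,f)$ and, for
$\alpha$ with characteristic set $k_1,\ldots,k_n$,
\begin{multline*}
u_\alpha(t)=\frac1{\sqrt{\alpha!}}\sum_{\sigma\in\mathcal P_n}
\int_0^t\int_0^{s_n}\!\!\cdots\int_0^{s_2}
\Phi_{t-s_n}\bM_{k_{\sigma(n)}}\cdots\\
\cdots\Phi_{s_2-s_1}\bM_{k_{\sigma(1)}}u_{(0)}(s_1)\,ds_1\cdots ds_n.
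\end{multline*}
With $\overline{\bM}=(q_k\bM_k)$, the sums
$U_n=\sum_{|\alpha|=n}q^\alpha u_\alpha\xi_\alpha$, $n\ge1$, are given by
\begin{multline*}
U_n(t)=\int_0^t\int_0^{s_n}\!\!\cdots\int_0^{s_2}
\Phi_{t-s_n}\delta\big(\overline{\bM}\Phi_{s_n-s_{n-1}}\delta(\cdots\\
\cdots\delta(\overline{\bM}u_{(0)}(s_1))\cdots)\big)\,ds_1\cdots ds_n,
\end{multline*}
and $\cR u=u_{(0)}+\sum_{n\ge1}U_n/\sqrt{n!}$ in $L_2(\bF;\cV)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $g=\bS(u_0,f)$, so that
$\|g\|_{\cR,\cV}\le C_A(\|u_0\|_{\cR,H}+\|f\|_{\cR,\cV'})$. By (A), a formal series
$u$ with coefficients in $\cV$ satisfies \eqref{eq:evol} coefficient by coefficient
if and only if
\[
u=\bS(u_0,f+\delta_{\bM}u)=g+\delta_{\bB}u.
\]
Theorem \ref{th:abs} with $X=\cV$ gives exactly one such series, and the bound
\eqref{eq:est}.

It remains to compare with Definition \ref{def:evol}. Taking $\varphi=\xi_\alpha$
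shows that any solution is this series. Conversely, we may pair \eqref{eq:evol}
with every test variable once we know that $\delta_{\bM}u\in\cR L_2(\bF;\cV')$.
Regard $v\in V$ as a constant function of time. Then $U=\bB_kv$ satisfies
$t\,\bM_kv=U(t)-\int_0^t\bA U\,ds$, and taking norms in $\cV'$ gives
$\|\bM_k\|\le NC_k$ with $N$ independent of $k$. So Lemma \ref{lm:key} and
Remark \ref{rm:dual} apply to $\bM$, as required.

(2) The weights \eqref{eq:min} are $q$-admissible and do not exceed
$\bar r_\alpha$.

(3) Non-random input belongs to every weighted space. The three formulas are
\eqref{eq:coef} and \eqref{eq:iter}, with $g=u_{(0)}$ and with $\bB_k$ written as
in \eqref{eq:Bk}.
\end{proof}

\begin{remark}
The series for $\cR u$ is printed in \cite[Theorem 3.11]{LR} with an extra factor
$2^{-n}$. That factor corresponds to the smaller weights
$2^{-|\alpha|}q^\alpha/\sqrt{|\alpha|!}$, which are covered by using $q_k/2$ in
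place of $q_k$.
\end{remark}

\section{Stationary Equations}\label{sec4}

\subsection{Solvability and representation}

Keep the spaces and the operators $\bA$, $\bM_k$ of Section \ref{sec3}, without
assuming (A), and write \eqref{I2} as
\begin{equation}\label{eq:ell}
\bA u+\delta_{\bM}u=f.
\end{equation}
A \textbf{solution} is an element $u\in\cR L_2(\bF;V)$ for which \eqref{eq:ell}
holds in $V'$ after pairing with every test variable. The next result contains
Theorems 4.3 and 4.5 of \cite{LR}.

\begin{theorem}\label{th:ell}
Suppose that $\bA:V\to V'$ is invertible and $\|\bA^{-1}\|\le C_A$. Put
$\bB_k=-\bA^{-1}\bM_k$, and let $\|\bB_k\|\le C_k$ and
$\theta=(\sum_kq_k^2C_k^2)^{1/2}<1$.
\begin{enumerate}
\item If $\cR$ is $q$-admissible and $f\in\cR L_2(\bF;V')$, then \eqref{eq:ell}
has a unique solution $u\in\cR L_2(\bF;V)$, and
$\|u\|_{\cR,V}\le C_A(1-\theta)^{-1}\|f\|_{\cR,V'}$.
\item If $f\in\bar\cR L_2(\bF;V')$ for arbitrary weights $\bar\cR$, then
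\textup{(1)} applies with the weights \eqref{eq:min}.
\item If $f\in V'$ is non-random, then \textup{(1)} applies with
$r_\alpha=q^\alpha/\sqrt{|\alpha|!}$, and \eqref{eq:coef} and \eqref{eq:iter} hold
with $g=u_{(0)}=\bA^{-1}f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Coefficient by coefficient, \eqref{eq:ell} says that $u=\bA^{-1}f+\delta_{\bB}u$.
Apply Theorem \ref{th:abs} with $X=V$. Any solution is the resulting series, as we
see by taking $\varphi=\xi_\alpha$. Conversely, $\|\bM_k\|\le\|\bA\|C_k$, so by
Lemma \ref{lm:key} all terms of \eqref{eq:ell} lie in $\cR L_2(\bF;V')$ and can be
paired with every test variable. Parts (2) and (3) follow as in
Theorem \ref{th:evol}.
\end{proof}

This completes the proof of (I) and (II). The rest of the paper gives
consequences.

\subsection{Long-time behavior}

Consider \eqref{eq:evol} for all $t>0$, together with the equation
\begin{equation}\label{eq:lim}
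\bA u^*+\delta_{\bM}u^*+f^*=0.
\end{equation}
We use the standard energy identity \cite{LM}: if $U\in\cV$ and $\dot U\in\cV'$,
then $U$ has a version in $\mathbf C([0,T];H)$, and
$\|U(t)\|_H^2=\|U(0)\|_H^2+2\int_0^t\langle\dot U,U\rangle\,ds$.

\begin{theorem}\label{th:conv}
Suppose that $\|\bM_k\|_{H\to H}\le m_k<\infty$ and that, for some $\kappa,c>0$,
\[
\langle\bA v,v\rangle+\kappa\|v\|_V^2\le-c\|v\|_H^2,\qquad v\in V.
\]
Choose $q$ with $\mu=(\sum_kq_k^2m_k^2)^{1/2}<c$, put $\lambda=c-\mu$, and let
$\cR$ be $q$-admissible. Let $u_0,f^*\in\cR L_2(\bF;H)$, and let
$f\in\cR L_2(\bF;\cH)$ for every $T$. Then \eqref{eq:evol} has a unique solution
$u\in\cR L_2(\bF;\cV)$ for every $T$, \eqref{eq:lim} has a unique solution
$u^*\in\cR L_2(\bF;V)$, and
\begin{equation}\label{eq:rate}
\begin{split}
\|u(t)-u^*\|_{\cR,H}^2\le{}&e^{-\lambda t}\|u_0-u^*\|_{\cR,H}^2\\
&+\frac1\lambda\int_0^te^{-\lambda(t-s)}\|f(s)-f^*\|_{\cR,H}^2\,ds.
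\end{split}
\end{equation}
In particular, if $f(t)\to f^*$ in $\cR L_2(\bF;H)$ as $t\to+\infty$, then
$u(t)\to u^*$ in the same space.
\end{theorem}

\begin{proof}
Assumption (A) holds for every $T$, and $\bA$ is invertible by the Lax--Milgram
theorem. Give $V$ the equivalent norm $\|v\|_*^2=\kappa\|v\|_V^2+c\|v\|_H^2$. Then
\[
\|w\|_*^2\le-\langle\bA w,w\rangle,\qquad
(\bM_kv,w)_H\le\frac{m_k}{c}\,\|v\|_*\|w\|_*.
\]
Let $w=\bB_kv$. In the stationary case, $-\bA w=\bM_kv$ gives
$\|w\|_*^2\le(\bM_kv,w)_H$. In the evolution case, the energy identity gives the
same inequality integrated over $(0,T)$. In both cases we may therefore take
$C_k=m_k/c$ and $\theta=\mu/c<1$. Theorems \ref{th:evol} and \ref{th:ell} now
provide $u$ and $u^*$.

The difference $z=u-u^*$ lies in $\cR L_2(\bF;\cV)$, and
$\dot z=\bA z+\delta_{\bM}z+f-f^*$ lies in $\cR L_2(\bF;\cV')$. Hence the energy
identities for the $z_\alpha$, multiplied by $r_\alpha^2$, can be added, and
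$y(t)=\|z(t)\|_{\cR,H}^2$ is absolutely continuous on bounded intervals. By
Lemma \ref{lm:key} with $X=Y=H$,
\[
\dot y\le-2cy+2\mu y+2\sqrt y\,\|f-f^*\|_{\cR,H}
\le-\lambda y+\lambda^{-1}\|f-f^*\|_{\cR,H}^2.
\]
Integration gives \eqref{eq:rate}. Splitting the integral there at $s=t_0$ yields
$\limsup_{t\to\infty}y(t)\le\lambda^{-2}\sup_{s\ge t_0}\|f(s)-f^*\|_{\cR,H}^2$,
and the last assertion follows as $t_0\to\infty$.
\end{proof}

\begin{remark}
For input with arbitrary weights $\bar\cR$, the minorant \eqref{eq:min} turns
Theorem \ref{th:conv} into the convergence theorem \cite[Theorem 4.8]{LR}, with a
rate and with weights that do not depend on the solution.
\end{remark}

\section{Second-Order Parabolic and Elliptic SPDEs}\label{sec5}

Let $G\subset\mathbb R^d$ be a smooth bounded domain, and take $V=H_0^1(G)$,
$H=L_2(G)$, $V'=H^{-1}(G)$. Write $\dot W(x)=\sum_kh_k(x)\xi_k$, where $\{h_k\}$
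is an orthonormal basis of $L_2(G)$ and $|h_k|\le c_k$. All coefficients below are
non-random, bounded, measurable functions of $x$, the matrix $(a_{ij})$ is
uniformly positive definite, and repeated indices $i,j$ are summed.

\subsection{A parabolic Dirichlet problem}

Suppose that the $a_{ij}$ are Lipschitz continuous, and consider
\[
u_t=a_{ij}D_iD_ju+b_iD_iu+b_0u+f+(\sigma_iD_iu+\nu u+g)\diamond\dot W,
\qquad u|_{\partial G}=0,
\]
with non-random $u_0\in H$, $f\in\cV'$, and $g\in\cH$. The deterministic operator
is coercive, so (A) holds. For $\bM_kv=h_k(\sigma_iD_iv+\nu v)$ we can take
$C_k=C_0c_k$, with $C_0$ independent of $k$. Put $q_k=c_k^{-1}(2k)^{-\ell}$, with
$\ell>1$ so large that $\theta^2=C_0^2\sum_k(2k)^{-2\ell}<1$, and use the weights
\eqref{eq:std}. The random part of the free term satisfies
\[
\|g\diamond\dot W\|_{\cR,\cH}^2=\sum_{k\ge1}q_k^2\|h_kg\|_{\cH}^2
\le\|g\|_{\cH}^2.
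\]
Theorem \ref{th:evol}(1) gives a unique solution, with
\[
\|u\|_{\cR,\cV}\le C\big(\|u_0\|_H+\|f\|_{\cV'}+\|g\|_{\cH}\big).
\]
This is \cite[Theorem 5.1]{LR}. Because random input is allowed, the term with $g$
needs no separate chaos expansion.

\subsection{An elliptic problem with noise in the leading term}

Suppose that the $h_k$ are Lipschitz continuous, and consider
\[
-D_i(a_{ij}D_ju)+D_i(\sigma_{ij}D_ju)\diamond\dot W=f,\qquad u|_{\partial G}=0.
\]
The operator $\bA v=-D_i(a_{ij}D_jv)$ is invertible by the Lax--Milgram theorem.
Multiplication by $h_k$ is bounded on $V$, hence on $V'$, so
$\bM_kv=h_kD_i(\sigma_{ij}D_jv)$ is bounded from $V$ to $V'$. With the weights
\eqref{I3}, Theorem \ref{th:ell} gives a unique solution for every
$f\in\cR L_2(\bF;V')$, and $\|u\|_{\cR,V}\le C\|f\|_{\cR,V'}$. The case of
non-random $f$ is \cite[Theorem 5.4]{LR}.

\begin{thebibliography}{99}

\bibitem{AL}
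D.~Alpay and D.~Levanony, \emph{Rational functions associated with the white noise
space and related topics}, Potential Anal. \textbf{29} (2008), 195--220;
arXiv:0802.2373.

\bibitem{Arv}
W.~Arveson, \emph{Subalgebras of $C^*$-algebras III: Multivariable operator
theory}, Acta Math. \textbf{181} (1998), 159--228.

\bibitem{CM}
R.~H. Cameron and W.~T. Martin, \emph{The orthogonal development of non-linear
functionals in series of Fourier--Hermite functionals}, Ann. of Math. \textbf{48}
(1947), 385--392.

\bibitem{Dr}
S.~W. Drury, \emph{A generalization of von Neumann's inequality to the complex
ball}, Proc. Amer. Math. Soc. \textbf{68} (1978), 300--304.

\bibitem{HS}
M.~Hartz and O.~M. Shalit, \emph{Operator theory and function theory in
Drury--Arveson space and its quotients}, arXiv:1308.1081.

\bibitem{LPSZ}
T.~Levajkovi\'c, S.~Pilipovi\'c, D.~Sele\v{s}i, and M.~\v{Z}igi\'c,
\emph{Stochastic evolution equations with multiplicative noise}, Electron. J.
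Probab. \textbf{20} (2015), no.~19, 1--23.

\bibitem{LM}
J.-L. Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and
Applications}, Vol.~I, Springer, 1972.

\bibitem{LR}
S.~V. Lototsky and B.~L. Rozovskii, \emph{Stochastic partial differential
equations driven by purely spatial noise}, SIAM J. Math. Anal. \textbf{41} (2009),
1295--1322; arXiv:math/0505551.

\bibitem{LR2}
S.~V. Lototsky and B.~L. Rozovskii, \emph{A unified approach to stochastic
evolution equations using the Skorokhod integral}, arXiv:0709.2975.

\bibitem{LRS}
S.~V. Lototsky, B.~L. Rozovskii, and D.~Sele\v{s}i, \emph{A note on generalized
Malliavin calculus}, arXiv:1007.0569.

\bibitem{LRW}
S.~V. Lototsky, B.~L. Rozovskii, and X.~Wan, \emph{Elliptic equations of higher
stochastic order}, ESAIM Math. Model. Numer. Anal. \textbf{44} (2010), 1135--1153.

\bibitem{Va}
G.~V{\aa}ge, \emph{Variational methods for PDEs applied to stochastic partial
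differential equations}, Math. Scand. \textbf{82} (1998), 113--137.

\bibitem{WRK}
X.~Wan, B.~Rozovskii, and G.~E. Karniadakis, \emph{A stochastic modeling
methodology based on weighted Wiener chaos and Malliavin calculus}, Proc. Natl.
Acad. Sci. USA \textbf{106} (2009), 14189--14194.

\end{thebibliography}

\end{document}
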